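\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\D{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\M{{\mathcal M}}
\def\PP{{\mathcal P}}
\def\RR{{\mathcal R}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\bra}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{First-order collapse of an annealed charged polymer.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a random walk on $\Z^d$, $d\ge 2$, whose monomers carry biased random
charges interacting at self-intersections. The annealed Gibbs measure has an
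extended phase and a collapsed phase. We show that the free energy always
exists, and that the transition is of first order at every positive bias. This
answers two questions of Berger, den Hollander and Poisat. In the whole interior
of the collapsed phase, we also obtain the logarithmic asymptotics of the
partition function and the limiting shape of the local times.
\end{abstract}

{\em Running head}: First-order collapse of a charged polymer.

\section{Introduction}\label{sec-intro}
The polymer studied here lives in dimension $d\ge2$, and is built from two
independent ingredients.
\begin{itemize}
\item[(i)] A simple random walk $\{S(i),\ i\ge0\}$ on $\Z^d$, started at the
origin. It gives the positions of the monomers.
\item[(ii)] An i.i.d.\ sequence $\{\eta(i),\ i\ge0\}$, with law $Q$. It gives
their charges. A charge has mean $0$, variance $1$, and exponential moments of
all orders.
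\end{itemize}
For a chain of $n$ monomers, the {\it local time} and the {\it local charge} of
a site $z$ are
\[
l_n(z)=\sum_{i=0}^{n-1}{\bf 1}\{S(i)=z\},\qquad
q_n(z)=\sum_{i=0}^{n-1}\eta(i){\bf 1}\{S(i)=z\}.
\]
The energy, the total charge and the range of the chain are
\[
H_n=\sum_{z\in\Z^d}q_n(z)^2,\qquad \Omega_n=\sum_{i=0}^{n-1}\eta(i),\qquad
\RR_n=\{z:\ l_n(z)\ge1\}.
\]
Let $P$ be the joint law of the walk and the charges. For a bias $\delta\ge0$
and an inverse temperature $\beta>0$, the {\it annealed} Gibbs measure is
\begin{equation}\label{def-gibbs}
dP_n^{\delta,\beta}=\frac{e^{\delta\Omega_n-\beta H_n}}{Z_n(\delta,\beta)}\,dP,
\qquad\text{and we set}\qquad
F(\delta,\beta)=\limsup_{n\to\infty}\frac1n\log Z_n(\delta,\beta),
\end{equation}
where $Z_n(\delta,\beta)$ is the normalizing constant. Our aim is to understand
how $F$ reaches the value zero as $\beta$ grows.

The model goes back to Kantor and Kardar \cite{KK}, and its collapse serves as a
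caricature of protein folding; see \cite[Chapter 8]{dH} and \cite{P}. In
dimension one, Caravenna, den Hollander, P\'etr\'elis and Poisat \cite{CHPP} used
the Ray--Knight theorem to prove that the free energy exists and has a
first-order transition. This tool is lost in higher dimension, where the
following is known. Our $Z_n$ and $F$ are the quantities
$\Z_n^{*,\delta,\beta}$ and $F^*$ of \cite{BHP}.

\begin{proposition}[Berger, den Hollander and Poisat
{\cite[Theorems 1.3 and 1.5]{BHP}}]\label{prop-BHP}
We have $F\ge0$. There is a continuous, strictly increasing and convex function
$\beta_c$ on $[0,\infty)$, with $\beta_c(0)=0$, such that $F(\delta,\beta)>0$ if
and only if $\beta<\beta_c(\delta)$.
\end{proposition}

The phase $\{F>0\}$ is called {\it extended}, and the phase $\{F=0\}$ {\it
collapsed}. Questions (1) and (3) of \cite[Section 1.4]{BHP} ask whether the
upper limit in \eqref{def-gibbs} is always a limit, and whether the transition is
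of first or of higher order. Convergence is proved in \cite[Theorem 1.7]{BHP} in
a part of the collapsed phase, for charges with a bounded density. We answer both
questions, with no further assumption on the charges.

\begin{theorem}\label{theo-order}
Assume $d\ge2$. For all $\delta\ge0$ and $\beta>0$, the sequence
$\frac1n\log Z_n(\delta,\beta)$ converges. Moreover, for any compact set
${\mathcal K}\subset(0,\infty)^2$, there are positive constants $c,C$ such that,
whenever $(\delta,\beta)\in{\mathcal K}$ and $\beta<\beta_c(\delta)$,
\begin{equation}\label{main-slope}
c\,\big(\beta_c(\delta)-\beta\big)\le F(\delta,\beta)\le
C\,\big(\beta_c(\delta)-\beta\big),
\end{equation}
and
\begin{equation}\label{main-jump}
\lim_{n\to\infty}P_n^{\delta,\beta}\big(H_n\ge cn,\ |\RR_n|\ge cn,\
\Omega_n\ge cn\big)=1.
\end{equation}
If $\delta>0$ and $\beta>\beta_c(\delta)$, then $H_n/n$, $|\RR_n|/n$ and
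$\Omega_n/n$ tend to $0$ in $P_n^{\delta,\beta}$-probability.
\end{theorem}

The constant in \eqref{main-jump} does not degenerate near the critical curve.
Thus the densities of energy, of visited sites and of charge all jump across it.

Our second result describes the collapsed chain. For an open set
$O\subset\R^d$, let $\lambda(O)$ be the principal Dirichlet eigenvalue of
$-\frac1{2d}\Delta$, and let $\lambda_d$ be its value for a ball of volume one.
Set
\[
v_d=\Big(\frac{2(d+2)\lambda_d}{d}\Big)^{\frac d{d+2}},\qquad
\alpha_n=\Big(\frac n{\log n}\Big)^{\frac1{d+2}},\qquad
\xi_n=\frac n{\alpha_n^2}=\alpha_n^d\log n .
\]
Let $B$ be the centered ball of volume $v_d$, and let $\varphi\ge0$ be its
principal eigenfunction, normalized in $L^2$ and extended by zero. The rescaled
local times form the probability density
$\LL_n(y)=\frac{\alpha_n^d}{n}\,l_n(\lfloor\alpha_ny\rfloor)$ on $\R^d$.

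\begin{theorem}\label{theo-collapse}
Assume $d\ge2$, $\delta\ge0$ and $\beta>\beta_c(\delta)$. Then
\begin{equation}\label{main-DV}
\lim_{n\to\infty}\frac1{\xi_n}\log Z_n(\delta,\beta)=-\frac{v_d}2 .
\end{equation}
Moreover, $\Delta_n:=\inf_{y\in\R^d}\|\LL_n-\varphi^2(\cdot-y)\|_1$ tends to $0$
in $P_n^{\delta,\beta}$-probability.
\end{theorem}

To compare with earlier work, we integrate over the charges. Given the walk, the
local charges are independent, so that
\begin{equation}\label{def-g}
Z_n(\delta,\beta)=E\Big[\prod_{z}g\big(l_n(z)\big)\Big],\quad\text{with}\quad
g(l)=E_Q\big[e^{\delta\Omega_l-\beta\Omega_l^2}\big]\quad\text{and}\quad g(0)=1.
\end{equation}
Such a weight is called attractive if $\log g$ is superadditive, and repulsive if
$\log g$ is subadditive.

\begin{remark}
For attractive weights and $d\ge2$, Ioffe and Velenik \cite{IV} proved that the
transition caused by a pulling force is of first order; see also \cite{KM}. Our
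weight is neither attractive nor repulsive at any point of the extended phase.
Indeed, $g$ must exceed $1$ somewhere, and yet $g(l)$ is of order $l^{-1/2}$. A
first-order transition is also known for the opposite sign of the energy, where
the chain localizes on a few sites \cite{HKW}.
\end{remark}

\begin{remark}
The scale $\alpha_n$ and asymptotics of the type \eqref{main-DV} appear in
\cite[Section 2.3]{BK} and \cite[Chapter 8]{dH}. As explained in
\cite[Section 1.3]{BHP}, the compactification in \cite{dH} requires an attractive
weight. This property is verified in \cite{BHP} for large $\beta$ and charges
with a bounded density, and the scaling is expected there to hold throughout the
collapsed phase. Theorem~\ref{theo-collapse} confirms this for the partition
function and the local times, for all $\beta>\beta_c(\delta)$. It locates all but
$o(n)$ monomers. We do not prove that the entire chain is confined, and we do not
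describe the Gibbs measure on the critical curve.
\end{remark}

Let us explain where \eqref{main-slope} comes from. Raising $\beta$ costs a
constant per visited site. The transition is therefore of first order if the
range stays comparable to the length of the chain as $\beta$ increases to
$\beta_c$. What could prevent this is that most monomers gather in higher and
higher {\it piles}. We rule this out in an ensemble of variable length. For a
nearest-neighbor path $\gamma$ from the origin, we write $|\gamma|$ for its number
of monomers, $l$ for its local times, $\RR$ for its range, and
\[
w(\gamma)=(2d)^{1-|\gamma|}\prod_zg\big(l(z)\big),\qquad
\D(t)=\{z:\ l(z)\ge t\}.
\]
Thus $Z_n=\sum_{|\gamma|=n}w(\gamma)$. Let $\Xi_n=Z_1+\dots+Z_n$, and let
$\bra{\cdot}_n$ be the average over $\{|\gamma|\le n\}$ with weights $w/\Xi_n$.

\begin{proposition}\label{prop-levels}
There is a constant $C$, uniform for $(\delta,\beta)$ in compact subsets of
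$[0,\infty)\times(0,\infty)$, such that for all $n\ge1$ and $t\ge1$,
\begin{equation}\label{levels}
\bra{|\D(t)|}_n\le\frac C{t^2}\bra{|\RR|}_n,\qquad\text{and}\qquad
\bra{|\gamma|}_n\le C\bra{|\RR|}_n .
\end{equation}
\end{proposition}

Our strategy is taken from Asselah's study \cite{A} of the upper tails of the
energy. There, one integrates over the charges as in Chen \cite{Chen}, slices the
range into level sets of the local times, and isolates the piles. One then
operates on the piles alone, using that the one-site weight is monotone in the
local time. In \cite{A} the piles produce the deviation, and the surgery moves
them close to each other. Here we wish to show that they are rare, and the
surgery removes them.

To picture it, think of $\sqrt l$ as a height function. Its energy is roughly a
Dirichlet form, plus $\frac12\log l(z)$ at each visited site. We reflect downwards
the part of the surface lying above a level $\sqrt K$, and we shrink it by a small
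factor $\theta$, so that a mountain becomes a crater with gentle slopes. The
Dirichlet form decreases. Each site which was much higher than $\sqrt K$ reaches
the floor, and saves at least $\frac12\log K$. The price is a constant for each
modified site. Hence, for some constant $A$, we expect $\D(AK)$ to be smaller than
$\D(K)$ by a factor of order $\log K$. The work consists in doing this on paths,
at a price which does not depend on $K$.

Two other ideas are borrowed. We code paths by links and pairings, as in
\cite{BU,LT}. Also, comparing a function with a modification above a level, and
iterating over levels, is De~Giorgi's method in elliptic regularity; the craters
are analogous to the competitors of Alt and Caffarelli \cite{AC}.

The plan is the following. Section~\ref{sec-prel} expresses the weight of a path
through its crossing numbers. Section~\ref{sec-fold} contains the surgery and
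proves Proposition~\ref{prop-levels}. Theorem~\ref{theo-order} is proved in
Section~\ref{sec-order}, and Theorem~\ref{theo-collapse} in
Section~\ref{sec-collapse}. Two elementary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec-prel}
The letters $c,C$ stand for positive constants which may change from line to
line. They may depend on $d$, on $Q$, and on a compact subset of
$[0,\infty)\times(0,\infty)$ containing all the parameters under consideration. We
write $a\asymp a'$ for $ca\le a'\le Ca$.

\subsection{The one-site weight}
\begin{lemma}\label{lem-g}
For $l\ge1$, we have $g(l)\asymp l^{-1/2}$ and
$-\partial_\beta\log g(l)\asymp1$.
\end{lemma}
We record two consequences. For all integers $l,l'\ge0$,
\begin{equation}\label{g-mon}
g(l)\ge c\,g(l+l'),\qquad g(l+l')\ge c\,g(l)g(l'),\qquad g(l+1)\ge c\,g(l).
\end{equation}
Also, if we display the dependence of $w$ on $\beta$, then for $u\ge0$
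\begin{equation}\label{w-beta}
e^{-Cu|\RR|}\,w_\beta(\gamma)\le w_{\beta+u}(\gamma)\le
e^{-cu|\RR|}\,w_\beta(\gamma).
\end{equation}

\subsection{On crossing numbers}
A {\it bond} is an unordered pair of neighboring sites. For a path $\gamma$, let
$m_b$ be the number of times the bond $b$ is crossed, in either direction. Then
\[
2l(z)=s_z+\sigma_z,\qquad\text{with}\qquad s_z=\sum_{b\ni z}m_b,
\]
where $\sigma_z\in\{0,1,2\}$ counts the extremities of $\gamma$ located at $z$. The
parities of the $s_z$ determine the last site of $\gamma$. Hence $m$ determines
$l$, $\RR$ and $|\gamma|=1+\sum_bm_b$. We call $m$ {\it admissible} if it comes
from a path, and we let $W(m)$ be the sum of $w(\gamma)$ over these paths.

Replace each bond $b$ by $m_b$ labelled parallel {\it links}. Add a {\it ghost}
link, with one end marked ``start'' at the origin and the other end at the last
site. There are now $2l(z)$ ends of links at $z$, and $(2l(z)-1)!!$ ways of pairing
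them. Once a pairing is chosen at each site, the links are glued into closed
loops. Let $\tau(m)$ be the probability of getting a single loop, when the
pairings are independent and uniform.

If there is a single loop, we remove the ghost and follow the links from the
start. We get a path with crossing numbers $m$, together with an ordering of the
links of each bond, and this correspondence is a bijection. Therefore, with
$(-1)!!=1$,
\begin{equation}\label{W-exact}
W(m)=\tau(m)\prod_b\frac{(2d)^{-m_b}}{m_b!}\prod_z(2l(z)-1)!!\;g\big(l(z)\big).
\end{equation}
For $\mu\in[0,\infty)^{2d}$ with arithmetic mean $\bar\mu$, let
$I(\mu)=\sum_{i:\mu_i>0}\mu_i\log(\mu_i/\bar\mu)$. We write $I_z(m)$ for $I$
evaluated at $(m_b,\ b\ni z)$. Since $\sum_zs_z=2\sum_bm_b$, we can rewrite
\eqref{W-exact} as
\begin{equation}\label{W-local}
W(m)=\tau(m)\prod_ba(m_b)\prod_z\pi_z(m)\,g\big(l(z)\big)\,e^{-I_z(m)/2},
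\end{equation}
where $a(j)=(j/e)^j/j!$ and $\pi_z(m)=(2l(z)-1)!!\,/\,(s_z/e)^{s_z/2}$, with
$0^0=1$. By Stirling's formula, for $j\ge1$ and $s_z\ge1$,
\begin{equation}\label{stirling}
a(j)\asymp j^{-1/2},\qquad \pi_z(m)\asymp s_z^{\sigma_z/2}.
\end{equation}

Below, $\wedge$, $\vee$ and square roots act on each coordinate, and $\osc$ is the
largest coordinate minus the smallest one. The energy above a level $K>0$, and
the Dirichlet form, are
\[
J_K=\frac12\sum_zI_z(m\vee K),\qquad
\EE(f)=\frac1{2d}\sum_{\text{bonds }\{y,z\}}\big(f(y)-f(z)\big)^2 .
\]

\begin{lemma}\label{lem-I}
Let $\mu\in[0,\infty)^{2d}$ and $K>0$.
\begin{itemize}
\item[(a)] $\frac12\osc(\sqrt\mu)^2\le I(\mu)\le8d\,\osc(\sqrt\mu)^2$.
\item[(b)] $I(\mu\wedge K)+I(\mu\vee K)\le I(\mu)$. In particular, $I(\mu\vee K)$
is non-increasing in $K$.
\item[(c)] Assume $\mu\le K$, and let $\mu'\ge 0$ be obtained from $\mu$ by lowering
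some coordinates which are equal to $K$. Then
$I(\mu')\le I(\mu)+4\sum_i(\sqrt{\mu_i}-\sqrt{\mu_i'})^2$.
\item[(d)] If $m$ is admissible and
$f(z)=\big(\frac12\sum_{b\ni z}(m_b\vee K)\big)^{1/2}-\sqrt{dK}$, then
$\EE(f)\le J_K$.
\end{itemize}
\end{lemma}

\subsection{On the probability of a single loop}
The only non-local factor in \eqref{W-local} is $\tau$. We bound the effect on it
of a local change. A set of bonds $\PP$ is {\it connected} if the graph it spans
is connected, and $V(\PP)$ denotes the set of sites of this graph.

\begin{lemma}\label{lem-tau}
Let $m$ be admissible, and let $\PP$ be a finite connected set of bonds on which
$m\ge1$. Assume that $m'=m$ off $\PP$, and that for $b\in\PP$, $m'_b$ is a positive
integer with the parity of $m_b$. Keep the same ghost link, and let $2l'(z)$ be
the new number of ends at $z$. Choose a spanning tree of $\PP$ with root $z_0$, and
let $b(z)$ be the bond from $z\neq z_0$ to its parent. Then
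\[
\tau(m')\ge\frac{\tau(m)}{l'(z_0)}\prod_{z\in V(\PP)\setminus\{z_0\}}
\frac{m'_{b(z)}}{2l'(z)} .
\]
In particular, $m'$ is admissible.
\end{lemma}

\begin{proof}
We first pair the ends at the sites outside $V(\PP)$. The probability that this
closes no loop is the same for $m$ and $m'$. It is at least $\tau(m)$, since a
single loop has to visit $V(\PP)$. We then continue with $m'$, and treat the sites
of $V(\PP)$ one by one, each before its parent. As long as no loop is closed, the
links are glued into open strands whose ends lie at untreated sites.

Consider $z\ne z_0$ when its turn comes. Some strands have both ends at $z$. Let
$2j$ be the number of the other ends at $z$. As the parent of $z$ is untreated,
$2j\ge m'_{b(z)}$. Suppose that $2i>2j$ ends remain at $z$, and pick an end of a
strand having both ends at $z$. With probability $\frac{2i-2}{2i-1}$ it is paired
with an end of another strand. We are then in the same situation, with $i-1$ in
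place of $i$ and the same $j$. When $i=j$, no loop can be closed at $z$. So the
conditional probability of closing no loop at $z$ is
\[
\prod_{i=j+1}^{l'(z)}\frac{2i-2}{2i-1}\ge\prod_{i=j+1}^{l'(z)}\frac{i-1}{i}
=\frac j{l'(z)}\ge\frac{m'_{b(z)}}{2l'(z)} .
\]
At the last stage, there are $l'(z_0)$ strands, all with both ends at $z_0$. By the
same computation, they form a single loop with probability
$\prod_{i=2}^{l'(z_0)}\frac{2i-2}{2i-1}\ge1/l'(z_0)$.
\end{proof}

\section{Proof of Proposition~\ref{prop-levels}.}\label{sec-fold}
\subsection{Folding the piles}
For $t\ge1$, we set
\[
U_t=\frac12\sum_{z\in\D(t)}\log l(z).
\]
Both theorems rest on the next inequality. In this section, constants may also
depend on $\epsilon$. They never depend on $K$ or $n$.

\begin{proposition}\label{prop-fold}
For any $\epsilon\in(0,1)$, there are constants $A\ge4$ and $C_*\ge1$ such that,
for all $K\ge4$ and $n\ge1$,
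\begin{equation}\label{fold-main}
\bra{e^{G_K}}_n\le1,\qquad\text{where}\qquad
G_K=(1-\epsilon)J_{4K}+U_{AK}-C_*|\D(K/2)|-\frac{|\RR|}{K^2}.
\end{equation}
\end{proposition}

\begin{proof}
Define $\theta\in(0,1)$ and $A$ by
\begin{equation}\label{def-theta}
(8d+2)\theta^2=\frac\epsilon{12},\qquad A=2d\Big(1+\frac1\theta\Big)^2 .
\end{equation}

\paragraph{Step 1: On piles.}
Let $m$ be admissible. A {\it pile} is a connected component $\PP$ of
$\{b:\ m_b>K\}$ whose height $M(\PP)=\max_{\PP}m$ is larger than $4K$. The sets
$V(\PP)$ of distinct piles are disjoint subsets of $\D(K/2)$, and
$|\PP|\le d|V(\PP)|$. We set
\[
x_b=\big(\sqrt{m_b}-\sqrt K\big)_+,\qquad
\omega_z=\max_{b\ni z}x_b-\min_{b\ni z}x_b,\qquad
\Sigma(\PP)=\sum_{z\in V(\PP)}\omega_z^2 .
\]
If a bond $b\notin\PP$ touches $V(\PP)$, then $x_b=0$. Thus $\Sigma(\PP)$ depends
only on $\PP$ and on the restriction $m_\PP$ of $m$ to $\PP$.

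The {\it root} of $\PP$ is the smallest site of $V(\PP)$ in lexicographic order. It
belongs to a bond outside $\PP$. Following a self-avoiding path in $\PP$ from the
root to a highest bond, we see that $\max_\PP x\le\sum_{V(\PP)}\omega_z$. Since
$M(\PP)>4K$, we also have $\sqrt{M(\PP)}\le2\max_\PP x$. By the Cauchy--Schwarz
inequality, $M(\PP)\le4|V(\PP)|\Sigma(\PP)$, and therefore
\begin{equation}\label{height}
M(\PP)^{-2}\ge K^2M(\PP)^{-4}\ge
K^2\exp\Big(-C|V(\PP)|-\frac\epsilon{12}\Sigma(\PP)\Big).
\end{equation}

\paragraph{Step 2: The folded configurations.}
For any bond, let $t_b=\max(\sqrt K-\theta x_b,\,2)$. If $b$ is in a pile, let
$\M_b$ be the set of integers of $[(t_b-1)^2,t_b^2]$ having the parity of $m_b$.
Then $\M_b\subset[1,K]$. The interval has length $2t_b-1$, so that
$|\M_b|\ge t_b-\frac32\ge t_b/4$, and
\begin{equation}\label{room}
\sum_{j\in\M_b}j^{-1/2}\ge\frac14 .
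\end{equation}
Let $\F(m)$ be the set of $m'$ with $m'_b\in\M_b$ on the piles, and $m'_b=m_b$
elsewhere. By Lemma~\ref{lem-tau}, applied to one pile after the other, each
$m'\in\F(m)$ is admissible. It has the same range as $m$, and its length is not
larger.

Fix $m'\in\F(m)$, with local times $l'$. Let $b$ be a bond of a pile $\PP$, let
$z\in b$, and let $b'$ be any bond containing $z$. Whether or not $b'\in\PP$, we
have
\begin{equation}\label{lipschitz}
\sqrt{m'_{b'}}\le t_{b'}\le t_b+\theta\omega_z\le\sqrt{m'_b}+1+\theta\omega_z .
\end{equation}
As $m'_b\ge1$, it follows that
\begin{equation}\label{harnack}
l'(z)\le1+d\,m'_b\,(2+\theta\omega_z)^2\le C\,m'_b\,e^{\theta^2\omega_z^2}.
\end{equation}

\paragraph{Step 3: On comparing the weights.}
We go through the factors of \eqref{W-local}. Apart from $\tau$, only those
attached to the bonds and sites of the piles are changed.

{\it The energy.} Let $z\in V(\PP)$. We claim that
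\begin{equation}\label{energy-claim}
I_z(m')\le I_z(m\wedge K)+8d\,(1+\theta\omega_z)^2 .
\end{equation}
If all the bonds at $z$ are in $\PP$, this follows from \eqref{lipschitz} and
Lemma~\ref{lem-I}(a). Otherwise $\min_{b\ni z}x_b=0$, so that
$0\le\sqrt K-\sqrt{m'_b}\le1+\theta\omega_z$ for each bond $b\in\PP$ at $z$, and we
use Lemma~\ref{lem-I}(c). From \eqref{energy-claim} and Lemma~\ref{lem-I}(b),
\[
\tfrac12\big(I_z(m)-I_z(m')\big)\ge\tfrac12I_z(m\vee K)-8d\,(1+\theta^2\omega_z^2).
\]
Moreover, $I_z(m\vee K)$ is at least $I_z(m\vee4K)$ by (b), and at least
$\omega_z^2/2$ by (a). Thus
\begin{equation}\label{cmp-energy}
\tfrac12\big(I_z(m)-I_z(m')\big)\ge\frac{1-\epsilon}2\,I_z(m\vee4K)
+\Big(\frac\epsilon4-8d\,\theta^2\Big)\omega_z^2-8d .
\end{equation}
Note that $I_z(m\vee4K)=0$ if $z$ is not a site of a pile.

{\it The charges.} Since $l'\le l$, \eqref{g-mon} gives
$g(l'(z))\ge c\,g(l(z))$. If $z\in\D(AK)$, we can do better. In this case
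$s_z\ge2l(z)-2\ge AK$, so some bond $b$ at $z$ has
$\sqrt{m_b}\ge(1+1/\theta)\sqrt K$. This bond lies in a pile, and $t_b=2$. Hence
$m'_b\le4$, and by \eqref{harnack} and Lemma~\ref{lem-g},
\begin{equation}\label{cmp-charge}
g\big(l'(z)\big)\ge c\,e^{-\theta^2\omega_z^2}\sqrt{l(z)}\;g\big(l(z)\big),
\qquad z\in\D(AK).
\end{equation}

{\it The loops.} At the root of $\PP$, we have $l'\le1+dK\le2dM(\PP)$. By
Lemma~\ref{lem-tau} and \eqref{harnack},
\begin{equation}\label{cmp-tau}
\tau(m')\ge\tau(m)\prod_\PP\frac{1}{M(\PP)}
\exp\big(-C|V(\PP)|-\theta^2\Sigma(\PP)\big).
\end{equation}

{\it The Stirling factors.} We have $\sum_z\sigma_z=2$, and $s_z\le2dM(\PP)$ on
$V(\PP)$. So \eqref{stirling} yields
\begin{equation}\label{cmp-stirling}
\prod_{b\in\PP}\frac{a(m'_b)}{a(m_b)}\prod_{z\in V(\PP)}\frac{\pi_z(m')}{\pi_z(m)}
\ge\frac{e^{-C|V(\PP)|}}{M(\PP)}\prod_{b\in\PP}\Big(\frac{m_b}{m'_b}\Big)^{1/2}.
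\end{equation}

We multiply these estimates, and use \eqref{def-theta} and \eqref{height}, to get
\[
\frac{W(m')}{W(m)}\ge e^{(1-\epsilon)J_{4K}+U_{AK}}\prod_\PP\bigg[K^2
\exp\Big(\frac\epsilon{12}\Sigma(\PP)-C|V(\PP)|\Big)
\prod_{b\in\PP}\Big(\frac{m_b}{m'_b}\Big)^{1/2}\bigg],
\]
where $J_{4K}$ and $U_{AK}$ are evaluated at $m$. We sum over $m'\in\F(m)$ with
\eqref{room}, and we recall that $\sum_\PP|V(\PP)|\le|\D(K/2)|$. For any choice of
$C_*\ge1$, we obtain
\begin{equation}\label{peierls}
W(m)\,e^{G_K(m)}\le e^{-|\RR|/K^2}\sum_{m'\in\F(m)}W(m')\prod_\PP\rho(\PP,m_\PP),
\end{equation}
where, with $C$ independent of $C_*$,
\[
\rho(\PP,m_\PP)=\frac{e^{(C-C_*)|V(\PP)|}}{K^2}\,
e^{-\epsilon\Sigma(\PP)/12}\prod_{b\in\PP}m_b^{-1/2}.
\]

\paragraph{Step 4: On counting the preimages.}
Fix a finite connected set of bonds $\PP$, and let $b_0\notin\PP$ be a bond at its
root, so that $x_{b_0}=0$. List the bonds of $\PP$ as $b_1,\dots,b_p$, in such a way
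that each $b_i$ shares a site with some $b_{k(i)}$, where $0\le k(i)<i$. A given
site serves for at most $2d$ values of $i$, whence
\[
\Sigma(\PP)\ge\frac1{2d}\sum_{i=1}^p\big(x_{b_i}-x_{b_{k(i)}}\big)^2 .
\]
Since the sum of $j^{-1/2}$ over $i^2\le j<(i+1)^2$ is at most $3$ for all
$i\ge1$,
\[
\sup_{y\in\R}\ \sum_{j\ge1}j^{-1/2}
\exp\Big(-\frac\epsilon{24d}\big(\sqrt j-y\big)^2\Big)\le C .
\]
Summing over $m_{b_p}$, then over $m_{b_{p-1}}$, and so on, we find
\[
\sum_{m_\PP}\rho(\PP,m_\PP)\le K^{-2}e^{(C-C_*)|V(\PP)|},
\]
with a new constant $C$, still independent of $C_*$. There are at most $C^q$
connected sets of bonds with $q$ sites and a given root. We can thus fix $C_*$ so
that the sum of $\rho(\PP,m_\PP)$, over all pairs $(\PP,m_\PP)$ with a given root,
is at most $K^{-2}$.

Now fix $m'$. A configuration $m$ with $m'\in\F(m)$ is determined by its collection
of pairs $(\PP,m_\PP)$, and their roots are distinct sites of the common range
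$\RR$ of $m$ and $m'$. Hence
\[
\sum_{m:\ m'\in\F(m)}\ \prod_\PP\rho(\PP,m_\PP)\le\big(1+K^{-2}\big)^{|\RR|}\le
e^{|\RR|/K^2}.
\]
Finally, we sum \eqref{peierls} over all admissible $m$ of length at most $n$. Only
configurations $m'$ of length at most $n$ appear on the right, so the total is at
most $\Xi_n$.
\end{proof}

\subsection{Summing over the level sets}
Take $\epsilon=1/2$, and $K=2t$ with $t\ge2$. We have $J_{4K}\ge0$ and
$U_{AK}\ge\frac12|\D(2At)|\log t$. Set
$\nu(t)=\bra{|\D(t)|}_n/\bra{|\RR|}_n$, which is at most $1$. By \eqref{fold-main}
and Jensen's inequality,
\[
\nu(2At)\le\frac{2C_*}{\log t}\Big(\nu(t)+\frac1{t^2}\Big).
\]
Define $t_0$ by $\log t_0=16A^2C_*$. The function $y(t)=t^2\nu(t)$ satisfies
$y(2At)\le\frac12(y(t)+1)$ for $t\ge t_0$. It is bounded by $(2At_0)^2$ on
$[1,2At_0]$, hence on $[1,\infty)$. This is the first bound of \eqref{levels}. The
second one follows, since $|\gamma|=\sum_{j\ge1}|\D(j)|$. \qed

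\section{Proof of Theorem~\ref{theo-order}.}\label{sec-order}
\subsection{On a superadditive argument}
Let $Z_{n,r}$ be the sum of $w(\gamma)$ over the paths with $|\gamma|=n$ and
$|\RR|=r$. In the next lemma, the error depends on the range and not on the length.
This will matter in Section~\ref{sec-collapse}.

\begin{lemma}\label{lem-super}
The sequence $\frac1n\log Z_n$ converges to $F$, and for all $n\ge r\ge1$,
\begin{equation}\label{super}
Z_{n,r}\le\exp\big(nF+Cr^{3/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F_-=\liminf\frac1N\log Z_N$. By Lemma~\ref{lem-g} and \eqref{g-mon}, we have
$Z_N\le C^N$ and $Z_{N+1}\ge cZ_N$, so that $|F_-|\le C$. It is enough to prove
\eqref{super} with $F_-$ in place of $F$, since summing over $r\le n$ then gives
$F\le F_-$.

Assume $Z_{n,r}>0$. Call {\it block} a path counted in $Z_{n,r}$ whose last site has
a non-negative first coordinate. By symmetry, the blocks have total weight at
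least $Z_{n,r}/2$. Let $L=\lceil r^{3/4}\rceil$. For $i,j\in\{L,\dots,2L-1\}$,
consider the path which makes $i$ steps $e_1$, then $j$ steps $e_2$, then $4L-i-j$
steps $-e_2$. We call these $L^2$ paths {\it connectors}. Their displacements are
distinct, and have first coordinate at least $L$.

Draw blocks $\gamma^1,\dots,\gamma^p$ with probabilities proportional to $w$, and
$p-1$ uniform connectors, all independently. Concatenate blocks and connectors
alternately. We get a path $\Gamma$ with $N_p=pn+(p-1)(4L-1)$ monomers. Let $\RR^i$
be the range of the $i$-th block, once it is in place. By \eqref{g-mon},
\begin{equation}\label{concat}
w(\Gamma)\ge\exp\Big(-CpL-C\sum_{i<j}|\RR^i\cap\RR^j|\Big)\prod_{i=1}^pw(\gamma^i).
\end{equation}
Let $i<j$, and condition on everything but the connector following the $i$-th
block. Then $\RR^i$ is fixed, and $\RR^j$ is a fixed set shifted by a vector which
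is uniform on $L^2$ points. Thus the mean of $|\RR^i\cap\RR^j|$ is at most
$r^2/L^2$. Also, the two blocks start at distance at least $(j-i)L$, and each stays
within distance $r$ of its starting point. They are therefore disjoint if
$j-i>2r/L$. The sum in \eqref{concat} has mean at most $2pr^3/L^3\le2pL$.

For given connectors, distinct sequences of blocks give distinct paths $\Gamma$.
Averaging over the connectors and using Jensen's inequality, we get
\[
Z_{N_p}\ge\Big(\frac{Z_{n,r}}2\Big)^pe^{-CpL}.
\]
Let $p$ go to infinity, and use $Z_{N+1}\ge cZ_N$ between consecutive values of
$N_p$. This gives $(n+4L-1)F_-\ge\log Z_{n,r}-CL$, as required.
\end{proof}

\subsection{The slope of the free energy}
We enlarge ${\mathcal K}$ to a compact set which contains the segment
$\{\delta\}\times[\beta,\beta_c(\delta)]$ for each $(\delta,\beta)\in{\mathcal K}$
in the extended phase. Fix such a point. As $F(\delta,\beta_c(\delta))=0$, the upper
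bound in \eqref{main-slope} follows from \eqref{w-beta}.

By Lemma~\ref{lem-g} and Proposition~\ref{prop-levels}, we have along the segment
\begin{equation}\label{diff-ineq}
-\partial_\beta\log\Xi_n\ge c\bra{|\RR|}_n\ge c\bra{|\gamma|}_n .
\end{equation}
Since $F\ge0$, Lemma~\ref{lem-super} shows that $\frac1n\log\Xi_n\to F$. At any
point where $F>0$, we get $\Xi_{\lfloor an\rfloor}/\Xi_n\to0$ for all $a\in(0,1)$,
so that $\bra{|\gamma|}_n/n\to1$. We divide \eqref{diff-ineq} by $n$, and integrate
over $[\beta,\beta_c(\delta)]$. The lower bound in \eqref{main-slope} follows by
dominated convergence.

\subsection{The jump of the densities}
We write $E_n$ for the expectation under $P_n^{\delta,\beta}$. Assume first that
$u=\beta_c(\delta)-\beta$ is positive. By \eqref{w-beta} and \eqref{main-slope},
\[
E_n\big[e^{-Cu|\RR_n|}\big]\le E_n\big[e^{-uH_n}\big]
=\frac{Z_n(\delta,\beta_c(\delta))}{Z_n(\delta,\beta)}\le e^{-cun+o(n)} .
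\]
Let $\delta'\in(0,\delta)$ satisfy $\beta_c(\delta')=\beta$. As $\beta_c$ is convex
and vanishes at $0$, we have $u\ge(\delta-\delta')\beta/\delta$. Thus
\[
E_n\big[e^{-(\delta-\delta')\Omega_n}\big]
=\frac{Z_n(\delta',\beta)}{Z_n(\delta,\beta)}
=e^{-nF(\delta,\beta)+o(n)}\le e^{-c(\delta-\delta')n+o(n)} .
\]
Markov's inequality gives \eqref{main-jump}, with a constant which depends neither
on $u$ nor on $\delta-\delta'$.

Assume now $\delta>0$ and $\beta>\beta_c(\delta)$. Then $F$ vanishes in a
neighborhood of $(\delta,\beta)$. For small $u>0$, the same comparisons show that
$E_n[e^{uH_n}]$, $E_n[e^{cu|\RR_n|}]$ and $E_n[e^{\pm u\Omega_n}]$ are at most
$e^{o(n)}$. We conclude again by Markov's inequality. \qed

\section{Proof of Theorem~\ref{theo-collapse}.}\label{sec-collapse}
We fix $\delta\ge0$ and $\beta>\beta'>\beta''>\beta_c(\delta)$, and we let constants
depend on these numbers. By \eqref{w-beta}, there is $\kappa>0$ such that
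$w_\beta\le e^{-2\kappa|\RR|}w_{\beta'}$. We set
\[
T_n=\frac{\alpha_n^2}{\log n},\qquad\text{and}\qquad
\Phi_n(\gamma)=J_{T_n}+U_{T_n}+\kappa|\RR| .
\]

\subsection{A corollary of Proposition~\ref{prop-fold}}
\begin{lemma}\label{lem-UB}
For any $\epsilon\in(0,1)$, there is $C_\epsilon$ such that for $n$ large enough
\[
\sum_{|\gamma|=n}w_\beta(\gamma)\,e^{(1-\epsilon)\Phi_n(\gamma)}\le C_\epsilon\,n .
\]
\end{lemma}

\begin{proof}
Since $F(\delta,\beta'')=0$, \eqref{super} and \eqref{w-beta} give
$Z_j(\delta,\beta')\le\sum_{r\ge1}e^{Cr^{3/4}-cr}\le C$ for all $j$. Hence
$\Xi_n(\delta,\beta')\le Cn$.

Take $A$ and $C_*$ from Proposition~\ref{prop-fold} at $(\delta,\beta')$. Choose an
integer $q$ and $K_0\ge4$ such that
\[
\frac{C_*}q+\frac1{K_0^2}\le\kappa,\qquad\text{and}\qquad
\epsilon\log K_0\ge2C_* ,
\]
and let $K_j=(2A)^jK_0$. The sets $\D(K_j/2)\setminus\D(AK_j)$, for $0\le j<q$, are
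disjoint subsets of $\RR$. For each path, there is therefore $j<q$ such that
\[
C_*|\D(K_j/2)|\le C_*|\D(AK_j)|+\frac{C_*}q|\RR|\le
\epsilon\,U_{AK_j}+\frac{C_*}q|\RR| .
\]
Both $J_t$ and $U_t$ are non-increasing in $t$. So, once $T_n\ge AK_q$, we have for
this $j$
\[
G_{K_j}\ge(1-\epsilon)(J_{T_n}+U_{T_n})-\kappa|\RR|\ge
(1-\epsilon)\Phi_n-2\kappa|\RR| .
\]
Thus $w_\beta\,e^{(1-\epsilon)\Phi_n}\le w_{\beta'}\sum_{j<q}e^{G_{K_j}}$. By
\eqref{fold-main}, the sum over the paths is at most $q\,\Xi_n(\delta,\beta')$.
\end{proof}

\subsection{On a variational problem}
As in the work of Donsker and Varadhan \cite{DV}, the constant comes from the
Faber--Krahn inequality. We use the quantitative form proved in \cite{BDV}: there
is $c>0$ such that, for any non-empty open set $O$ of finite volume,
\begin{equation}\label{FK}
|O|^{2/d}\lambda(O)\ge\lambda_d+
c\,\inf_{B'}\Big(\frac{|O\triangle B'|}{|O|}\Big)^2,
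\end{equation}
where $B'$ runs over the balls of volume $|O|$. Note also that the function
$v\mapsto\lambda_dv^{-2/d}+v/(d+2)$ has its unique minimum at $v_d$, where it
equals
\begin{equation}\label{min-value}
\lambda(B)+\frac{v_d}{d+2}=\frac{v_d}2 .
\end{equation}

\begin{lemma}\label{lem-var}
Let $\gamma_n$ be a path with $n$ monomers, for $n$ in an infinite set of integers.
Then $\liminf\Phi_n(\gamma_n)/\xi_n\ge v_d/2$. If
$\Phi_n(\gamma_n)/\xi_n\to v_d/2$, then $\Delta_n(\gamma_n)\to0$.
\end{lemma}

\begin{proof}
We may assume that $\Phi_n\le C\xi_n$. Let $f$ be the function of
Lemma~\ref{lem-I}(d) with $K=2T_n$, and let $\Lambda$ be its support. Then
$f\ge0$, $\Lambda\subset\D(T_n)$, and $\EE(f)\le J_{T_n}\le C\xi_n$. Since
$\log T_n\sim\frac2{d+2}\log n$,
\begin{equation}\label{volume}
\frac{|\Lambda|}{\alpha_n^d}\le\frac{2U_{T_n}}{\alpha_n^d\log T_n}
=(d+2)\frac{U_{T_n}}{\xi_n}+o(1)\le C .
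\end{equation}
The quantity $\frac12\sum_{b\ni z}(m_b\vee K)$ lies between $l(z)-1$ and $l(z)+dK$.
So $|f-\sqrt l|\le C\sqrt{T_n}$ on $\RR$, and both functions vanish off $\RR$. As
$|\RR|\le C\xi_n$,
\begin{equation}\label{mass}
\sum_z\big(f(z)-\sqrt{l(z)}\big)^2\le C\,T_n\xi_n=o(n).
\end{equation}

Let $\bar f$ be the multilinear interpolation of $f$ on $\R^d$. In a unit cube,
$\partial_i\bar f$ is a convex combination of the increments of $f$ along the
$2^{d-1}$ edges parallel to $e_i$, and each coefficient has integral $2^{1-d}$. Each
edge belongs to $2^{d-1}$ cubes. Also, the oscillation of $\bar f$ on a cube is at
most the sum of the absolute increments along its edges. Hence
\[
\frac1{2d}\int|\nabla\bar f|^2\le\EE(f),\qquad
\int\big(\bar f(y)-f(\lfloor y\rfloor)\big)^2dy\le C\,\EE(f).
\]
We now rescale, and we remove a thin layer:
\[
u_n(y)=\Big(\frac{\alpha_n^d}n\Big)^{1/2}f(\lfloor\alpha_ny\rfloor),\qquad
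\bar u_n(y)=\Big(\frac{\alpha_n^d}n\Big)^{1/2}\bar f(\alpha_ny),\qquad
\psi_n=\big(\bar u_n-\alpha_n^{-1/2}\big)_+ .
\]
We have $\|u_n-\bar u_n\|_2^2\le C\alpha_n^{-2}$. By Chebyshev's inequality, the open
set $O_n=\{\psi_n>0\}$ satisfies $|O_n|\le\alpha_n^{-d}|\Lambda|+C/\alpha_n$. The
support of $\bar u_n$ has volume at most $2^d\alpha_n^{-d}|\Lambda|\le C$, so that
$\|\psi_n-\bar u_n\|_2\to0$. With \eqref{mass}, this gives
$\|\psi_n-\sqrt{\LL_n}\|_2\to0$, and in particular $\|\psi_n\|_2\to1$. Finally,
$\frac1{2d}\|\nabla\psi_n\|_2^2\le\EE(f)/\xi_n$. Using \eqref{volume}, we obtain
\begin{equation}\label{chain}
\frac{\Phi_n}{\xi_n}+o(1)\ge\frac1{2d}\|\nabla\psi_n\|_2^2+\frac{|O_n|}{d+2}
\ge\|\psi_n\|_2^2\,\lambda(O_n)+\frac{|O_n|}{d+2}.
\end{equation}
The first claim follows from \eqref{FK} and \eqref{min-value}.

Assume now that $\Phi_n/\xi_n\to v_d/2$. Then \eqref{chain} forces
\[
|O_n|\to v_d,\qquad |O_n|^{2/d}\lambda(O_n)\to\lambda_d,\qquad
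\frac1{2d}\|\nabla\psi_n\|_2^2\to\lambda(B).
\]
By \eqref{FK}, there are $y_n\in\R^d$ with $|(O_n-y_n)\triangle B|\to0$. The
functions $\psi_n(\cdot+y_n)$ are bounded in $H^1(\R^d)$, hence in $L^p$ for some
$p>2$. By H\"older's inequality, their $L^2$-norm outside $B$ tends to $0$. By
Rellich's theorem, they are relatively compact in $L^2(\R^d)$. Any limit point
$\psi$ is a non-negative element of $H^1_0(B)$, with $\|\psi\|_2=1$ and
$\frac1{2d}\|\nabla\psi\|_2^2\le\lambda(B)$. Thus $\psi=\varphi$. It follows that
$\sqrt{\LL_n}(\cdot+y_n)\to\varphi$ in $L^2$, so that $\Delta_n\to0$.
\end{proof}

\subsection{Lower bound and conclusion}
Let $B_n=\alpha_nB\cap\Z^d$, and let $r_n$ be the largest eigenvalue of the
transition matrix of the walk killed outside $B_n$. Testing this matrix on
$\phi(\cdot/\alpha_n)$, for smooth $\phi$ with compact support in $B$, we get
$r_n\ge1-(\lambda(B)+o(1))\alpha_n^{-2}$. Since the weights are invariant by
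translation, we may start the walk at a maximum of a non-negative eigenvector for
$r_n$. It then stays in $B_n$ for $n-1$ steps with probability at least
$r_n^{n-1}$. On this event, Lemma~\ref{lem-g} and the concavity of the logarithm
give
\[
\sum_z\log g\big(l_n(z)\big)\ge-C|B_n|-\frac{|B_n|}2\log\Big(1+\frac n{|B_n|}\Big)
=-\Big(\frac{v_d}{d+2}+o(1)\Big)\xi_n .
\]
By \eqref{min-value},
\begin{equation}\label{LB}
Z_n(\delta,\beta)\ge\exp\Big(-\Big(\frac{v_d}2+o(1)\Big)\xi_n\Big).
\end{equation}

By Lemma~\ref{lem-var}, the minimum of $\Phi_n$ over the paths with $n$ monomers is
at least $(v_d/2-o(1))\xi_n$. As $\epsilon$ is arbitrary in Lemma~\ref{lem-UB}, we
obtain the upper bound matching \eqref{LB}, and \eqref{main-DV} is proved.

Finally, fix $a>0$. By Lemma~\ref{lem-var} again, there is $a'>0$ such that
$\Phi_n\ge(v_d/2+a')\xi_n$ on $\{\Delta_n\ge a\}$, for $n$ large enough.
Lemma~\ref{lem-UB} and \eqref{LB} then yield
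\[
\limsup_{n\to\infty}\frac1{\xi_n}\log P_n^{\delta,\beta}(\Delta_n\ge a)\le
\frac{v_d}2-(1-\epsilon)\Big(\frac{v_d}2+a'\Big),
\]
which is negative for small $\epsilon$. \qed

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem-g}}
It is enough to show that both $g(l)$ and
$-\partial_\beta g(l)=E_Q[\Omega_l^2e^{\delta\Omega_l-\beta\Omega_l^2}]$ are of order
$l^{-1/2}$. By the Berry--Esseen theorem, the probability that $\Omega_l$ falls in
an interval differs by at most $Cl^{-1/2}$ from the same probability for a centered
Gaussian variable of variance $l$. In particular, each interval of length one has
probability at most $Cl^{-1/2}$. Summing over the intervals $[j,j+1]$, $j\in\Z$,
gives the two upper bounds. Next, if $L$ is a large enough constant, then
$Q(1\le\Omega_l\le L)\ge l^{-1/2}$ for all large $l$. This gives the two lower
bounds for large $l$. For each of the remaining values of $l$, both quantities are
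positive and continuous in $(\delta,\beta)$. \qed

\subsection{Proof of Lemma~\ref{lem-I}}
We may assume that $\mu\ne0$. For $t\ge0$ and $a>0$, let
$h(t|a)=t\log(t/a)-t+a$. Then
\begin{equation}\label{I-var}
I(\mu)=\sum_ih(\mu_i|\bar\mu)=\min_{a>0}\sum_ih(\mu_i|a).
\end{equation}
From $2(1-y^{-1/2})\le\log y\le y-1$, we get
\begin{equation}\label{h-bounds}
h(t|a)\ge\big(\sqrt t-\sqrt a\big)^2,\quad\text{and if $t\le a$,}\quad
h(t|a)\le\frac{(a-t)^2}a\le4\big(\sqrt a-\sqrt t\big)^2 .
\end{equation}

(a) For the lower bound, keep in the first sum of \eqref{I-var} only the largest
and the smallest coordinate. For the upper bound, take $a=\max_i\mu_i$. In both
cases, conclude with \eqref{h-bounds}.

(b) Let $\Psi(t)=t\log t$, so that $I(\mu)=\sum_i\Psi(\mu_i)-2d\,\Psi(\bar\mu)$. We
have $\Psi(t\wedge K)+\Psi(t\vee K)=\Psi(t)+\Psi(K)$. If $a_-$ and $a_+$ are the means
of $\mu\wedge K$ and $\mu\vee K$, the claim reduces to
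$\Psi(a_-)+\Psi(a_+)\ge\Psi(\bar\mu)+\Psi(K)$. This holds by convexity, since
$a_-+a_+=\bar\mu+K$, and both $\bar\mu$ and $K$ lie in $[a_-,a_+]$. For the
monotonicity, apply the inequality to $\mu\vee K$ and to a level $K'>K$.

(c) Since $\bar\mu\le K$, we have for $t\le K$
\[
h(t|\bar\mu)=h(K|\bar\mu)+h(t|K)+(t-K)\log\frac K{\bar\mu}\le
h(K|\bar\mu)+4\big(\sqrt K-\sqrt t\big)^2 .
\]
It remains to use $I(\mu')\le\sum_ih(\mu'_i|\bar\mu)$.

(d) Let $a_z$ be the mean of $m\vee K$ over the bonds at $z$, so that
$f(z)=\sqrt{d\,a_z}-\sqrt{dK}$. The identity
$h(t|a)+h(t|a')=2h(t|\sqrt{aa'})+(\sqrt a-\sqrt{a'})^2$ gives
\[
2J_K=\sum_{b=\{y,z\}}\Big(h(m_b\vee K|a_y)+h(m_b\vee K|a_z)\Big)\ge
\sum_{b=\{y,z\}}\big(\sqrt{a_y}-\sqrt{a_z}\big)^2=2\EE(f).
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AC} H.\,W. Alt, L.\,A. Caffarelli. Existence and regularity for a minimum
problem with free boundary. {\it J. Reine Angew. Math.} 325 (1981).

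\bibitem{A} A. Asselah. Annealed upper tails for the energy of a polymer.
arXiv:0812.0443 (2008).

\bibitem{BU} C. Benassi, D. Ueltschi. Loop correlations in random wire models.
{\it Comm. Math. Phys.} 374 (2020).

\bibitem{BHP} Q. Berger, F. den Hollander, J. Poisat. Annealed scaling for a
charged polymer in dimensions two and higher. {\it J. Phys. A} 51 (2018).
Numbering as in arXiv:1708.06707.

\bibitem{BK} M. Biskup, W. K\"onig. Long-time tails in the parabolic Anderson model
with bounded potential. {\it Ann. Probab.} 29 (2001). Numbering as in
arXiv:math-ph/0004014.

\bibitem{BDV} L. Brasco, G. De Philippis, B. Velichkov. Faber--Krahn inequalities
in sharp quantitative form. {\it Duke Math. J.} 164 (2015). arXiv:1306.0392.

\bibitem{CHPP} F. Caravenna, F. den Hollander, N. P\'etr\'elis, J. Poisat. Annealed
scaling for a charged polymer. {\it Math. Phys. Anal. Geom.} 19 (2016).
arXiv:1509.02204.

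\bibitem{Chen} X. Chen. Limit laws for the energy of a charged polymer.
{\it Ann. Inst. H. Poincar\'e Probab. Stat.} 44 (2008).

\bibitem{DV} M.\,D. Donsker, S.\,R.\,S. Varadhan. On the number of distinct sites
visited by a random walk. {\it Comm. Pure Appl. Math.} 32 (1979).

\bibitem{dH} F. den Hollander. {\it Random Polymers}. Lecture Notes in Mathematics
1974, Springer, 2009.

\bibitem{HKW} Y. Hu, D. Khoshnevisan, M. Wouts. Charged polymers in the attractive
regime: a first order transition from Brownian scaling to four points
localization. arXiv:1011.1452 (2010).

\bibitem{IV} D. Ioffe, Y. Velenik. Self-attractive random walks: the case of
critical drifts. {\it Comm. Math. Phys.} 313 (2012). arXiv:1104.4615.

\bibitem{KK} Y. Kantor, M. Kardar. Polymers with random self-interactions.
{\it Europhys. Lett.} 14 (1991).

\bibitem{KM} E. Kosygina, T. Mountford. Crossing velocities for an annealed random
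walk in a random potential. {\it Stochastic Process. Appl.} 122 (2012).

\bibitem{LT} B. Lees, L. Taggi. Site monotonicity and uniform positivity for
interacting random walks and the spin $O(N)$ model with arbitrary $N$.
{\it Comm. Math. Phys.} 376 (2020).

\bibitem{P} J. Poisat. Variational representation and estimates for the free energy
of a quenched charged polymer model. arXiv:2502.18964 (2025).
\end{thebibliography}

\end{document}
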